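# A discriminant bound for $\mathbb Q$-Fano 3-folds with a pencil of anticanonical K3 surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a numerical restriction on $\mathbb Q$-Fano 3-folds which is valid for every Gorenstein index and every Picard number. Its simplest case is the following. Let $X$ be a $\mathbb Q$-Fano 3-fold such that

1. the divisor class group is generated by $K_X$;
2. $h^0(-K_X)\ge 2$;
3. some member of $|-K_X|$ has only Du Val singularities.

If $r_1,\dots,r_m$ are the indices in the basket of $X$, then
$$(-K_X)^3\,r_1\cdots r_m\le\Big(\frac{2\pi}{\log k}\Big)^k,\qquad k=21-\sum(r_i-1).$$
The proof applies the Poisson summation formula to the periods of an anticanonical pencil. No assumption is made on the degenerate members of the pencil.

## 0. Introduction

**Definition 0.0.** A *$\mathbb Q$-Fano 3-fold* is a projective 3-fold $X$ with terminal singularities and ample $-K_X$. It is *prime* if $\operatorname{Cl}X=\mathbb ZK_X$. Its *basket* is the collection of cyclic quotient singularities obtained by deforming its singular points locally. We denote their indices by $r_1,\dots,r_m$.

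For $S\in|-K_X|$, the pair $(X,S)$ is *quasi-smooth* if $S$ is smooth outside $\operatorname{Sing}X$ and, at each singular point of $X$, the pair is isomorphic to $(\mathbb C^3,\{z_1=0\})/\mathbb Z_r(1,a,-a)$.

The first problem in the classification of $\mathbb Q$-Fano 3-folds is to decide which baskets and which degrees $(-K_X)^3$ occur. Takagi [Ta] treated Gorenstein index 2 with $h^0(-K_X)\ge4$ by extending Takeuchi's two-ray game. That method requires a list of the extremal contractions which can appear, and it becomes hard to use when the indices grow.

For arbitrary indices the standard restrictions come from Chern classes. If $X$ is $\mathbb Q$-factorial with Picard number 1, Kawamata [Ka] proved that $-K_X\cdot c_2=24-\sum(r_i-1/r_i)$ is positive and that a fixed multiple of it bounds $(-K_X)^3$. See [Pr] and [LL] for refinements. An anticanonical K3 surface imposes in addition $\sum(r_i-1)\le19$ [ABR]. The list of numerical candidates built on Kawamata's inequalities has 39,550 entries [BK], and for most of them no example is known.

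Here we bound a different quantity, in which the indices are multiplied instead of added. Let $(X,S)$ be quasi-smooth, and let $D_1,\dots,D_\rho$ be a basis of $\operatorname{Cl}X$ modulo torsion. Put
$$k(X):=22-\rho-\sum(r_i-1),\qquad d(X):=\frac{|\det(-K_X\cdot D_i\cdot D_j)|\;r_1\cdots r_m}{|(\operatorname{Cl}X)_{\rm tors}|^2}.$$

**Main Theorem (see Theorem 5.0).** *Let $X$ be a $\mathbb Q$-Fano 3-fold with $h^0(-K_X)\ge2$, and assume that $(X,S)$ is quasi-smooth for some $S\in|-K_X|$. Then $k:=k(X)\ge2$ and*
$$d(X)\le\Big(\frac{2\pi}{\log k}\Big)^k.$$

By a deformation theorem of Sano, this applies to arbitrary terminal singularities.

**Theorem A (see Corollary 6.0).** *Let $X$ be a prime $\mathbb Q$-Fano 3-fold with $h^0(-K_X)\ge2$ and with a Du Val member in $|-K_X|$. Then $(-K_X)^3\,r_1\cdots r_m\le(2\pi/\log k)^k$, where $k=21-\sum(r_i-1)$. In particular we have the following bounds.*

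| $\sum(r_i-1)$ | 12 | 13 | 14 | 15 | 16 | 17 | 18 | 19 |
|---|---|---|---|---|---|---|---|---|
| $(-K_X)^3\prod r_i\le$ | 12786 | 6948 | 3659 | 1859 | 906 | 421 | 187 | 82 |

When points are added to a basket with $h^0(-K_X)$ fixed, $(-K_X)^3\prod r_i$ increases while the bound in the table decreases. So one violation excludes every larger basket as well. Here are some samples.

**Theorem B (see Corollary 6.1).** *For $X$ as in Theorem A, the basket contains no subcollection with indices*
$$(3,3,3,3,3,3,3),\quad(4,4,4,4,4),\quad(7,7,7),\quad(2,3,4,5,7)\quad\text{or}\quad(3,3,5,5,5).$$

All five collections pass the Chern class tests and the rank test above.

These results are restrictions and fall short of a classification. They assume Reid's general elephant conjecture for $X$, and they do not cover $h^0(-K_X)\le1$. Their force lies in the range of large baskets, so they do not shorten the tables of [Ta]. We have not counted the entries of [BK] which they exclude.

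We explain the method. The K3 surface $S$ determines a lattice $T$ of rank $k(X)$ and discriminant $d(X)$. When $X$ is deformed, the anticanonical pencils sweep out an open part of the period domain of $T$. We compare two estimates.

1. Since a pencil moves freely, it must degenerate often. For example, if all its degenerate members were one-nodal, there would be at least $2k$ of them.
2. Since the Hodge bundle has degree one on a pencil, Poisson summation on $T$ limits the degenerations. The limit becomes stricter as $d(X)$ grows.

The main work is a local inequality which makes this comparison valid for arbitrary degenerate members.

The ingredients have the following sources. The dominance of the period map is Beauville's argument [Be]. The function of Section 3 is assembled from Kudla's Green functions [Ku]. The identity behind it is the transformation law of the Kudla–Millson theta series [KuMi], which was applied to K3 pencils in [MP]. Dropping nonnegative terms on both sides of Poisson summation is the idea of the Cohn–Elkies bound [CE]. The eigenvalue count in Section 4 is of Reid–Tai type, as in [GHS]. The principle that a large discriminant obstructs rational curves on orthogonal modular varieties appears in [GHS], [GH] and [Ma].

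**Notation and Conventions.**

1. The ground field is $\mathbb C$. Sheaves of forms and vector fields on a quasi-smooth pair are taken in the orbifold sense.
2. For an even lattice $T$ of signature $(2,n)$, let $Q\subset\mathbb P(T_{\mathbb C})$ be the quadric $(\omega,\omega)=0$. Let $\mathcal D\subset Q$ be a component of $\{(\omega,\bar\omega)>0\}$, and let $\mathcal D^\bullet\subset T_{\mathbb C}\setminus0$ be its cone.
3. An isometry $g$ of $T$ is *stable* if $(g-1)T^\vee\subset T$.
4. We write $(a\wedge b)(x)=(x,a)b-(x,b)a$, and $\{\beta\}$ for the fractional part of $\beta$.
5. The measure $dd^c\log|t|^2$ has mass one.

## 1. Preliminaries

**Theorem 1.0 (Riemann–Roch and vanishing).** *For a $\mathbb Q$-Fano 3-fold $X$, the higher cohomology of $\mathcal O_X$ and $\mathcal O_X(-K_X)$ vanishes, and*
$$(-K_X)^3=2h^0(-K_X)-6+\sum\frac{b_i(r_i-b_i)}{r_i},$$
*where the points of the basket are written as $\frac1{r_i}(1,-1,b_i)$ with $0<b_i<r_i$.*

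*Proof.* Use Kawamata–Viehweg vanishing and [Re, §10]. ∎

**Theorem 1.1 (Sano).** *Deformations of a $\mathbb Q$-Fano 3-fold $X$ are unobstructed. If $S\in|-K_X|$ has only Du Val singularities, then $(X,S)$ has a one-parameter deformation whose general fiber is quasi-smooth.*

*Proof.* See [Sa, Theorems 1.7 and 1.9]. ∎

**Theorem 1.2 (Schmid).** *Let $\omega(t,u)$ be a multivalued holomorphic map from $\Delta^*\times\Delta^l$ to $\mathcal D^\bullet$ with $\omega(e^{2\pi i}t,u)=g\,\omega(t,u)$, where $g\in O(T)$. Then $g=g_s\exp N$, where $g_s$ has finite order $j$, the operator $N$ is rational and nilpotent, and the two commute.*

*Put $\tau=\log t/2\pi i$. The map $[\exp(-\tau N)\omega]$ to $Q$ extends holomorphically in $(t^{1/j},u)$. If $[\omega_0]$ is a value at $t=0$, one of the following holds:*

- *(I) $N=0$ and $[\omega_0]\in\mathcal D$;*
- *(II) $N=f_1\wedge f_2$, where $f_1,f_2$ span a rational isotropic plane, and $(N\omega_0,\bar\omega_0)\neq0$;*
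- *(III) $N=f\wedge v$, where $f,v$ are rational, $f^2=(f,v)=0$, $v^2>0$ and $(f,\omega_0)\ne0$.*

*Proof.* This is the K3 case of the monodromy theorem, the nilpotent orbit theorem and the polarization of the limit mixed Hodge structure. See [Sch]. ∎

## 2. Periods of anticanonical pencils

In Sections 2–5, $(X,S)$ is as in the Main Theorem. We write $h=h^0(-K_X)$, $k=k(X)$, $n=k-2$ and $d=d(X)$.

Let $X^\circ$ and $S^\circ$ be the smooth loci. Let $\tilde S$ be the minimal resolution of $S$, which is a K3 surface. The exceptional curves span $R=\bigoplus A_{r_i-1}$, and $H^2(S^\circ,\mathbb Z)=H^2(\tilde S,\mathbb Z)/R$. Let $\Lambda\subset H^2(\tilde S,\mathbb Z)$ be the preimage of the image of $\operatorname{Cl}X$, and put $T:=\Lambda^\perp$.

**Lemma 2.0.** *The lattice $T$ is even of signature $(2,n)$, and $|\det T|=d$. In particular $2\le k\le21$.*

*Proof.* The exponential sequence on the orbifold $X$ gives $\operatorname{Cl}X=H^2(X^\circ,\mathbb Z)$. At a singular point, the link $S^5/\mathbb Z_r$ of $X$ arises from the link $S^3/\mathbb Z_r$ of $S$ by attaching a 4-cell and a 5-cell. Hence, for $i\le3$,
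$$H^i(X^\circ,S^\circ;\mathbb Z)=H^i(X,S;\mathbb Z)=H_{6-i}(X\setminus S,\mathbb Z).$$
Since $X\setminus S$ is smooth and affine, this group is zero for $i\le2$ and torsion free for $i=3$. So $\operatorname{Cl}X\to H^2(S^\circ,\mathbb Z)$ is injective with torsion free cokernel.

Thus $\Lambda$ is primitive and hyperbolic, and $\Lambda/R=\operatorname{Cl}X$. The saturation of $R$ has discriminant $\prod r_i/|(\operatorname{Cl}X)_{\rm tors}|^2$. The projection of $\Lambda$ to $R^\perp\otimes\mathbb Q$ has Gram matrix $(-K_X\cdot D_i\cdot D_j)$. Therefore $|\det T|=|\det\Lambda|=d$. ∎

Let $M$ be the Kuranishi space of $X$, which we take to be a polydisc. By Theorem 1.0, the anticanonical divisors on the fibers are parametrized by $W=M\times\mathbb P^{h-1}$. The quasi-smooth members form the complement $U$ of a proper analytic subset.

An equation $s$ of such a member gives the 2-form $\operatorname{Res}(1/s)$, and hence a period vector $\omega_s\in\mathcal D^\bullet$, defined up to monodromy. We have $\omega_{fs}=f^{-1}\omega_s$. So the Hodge line bundle is $\mathcal O_W(1)|_U$.

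**Proposition 2.1.** *The monodromy of $U$ acts on $T$ by stable isometries. The period map from $U$ to $\mathcal D$ is generically a submersion.*

*Proof.* Monodromy fixes the classes coming from $X$. It also fixes each exceptional curve, since for $r>2$ the two ends of a chain are distinguished by the characters $\pm a$ of $\mathbb Z_r$. So it is trivial on $\Lambda$, and hence on $T^\vee/T\simeq\Lambda^\vee/\Lambda$.

The Kodaira–Spencer map of $W$ at $(X,S)$ surjects onto $H^1(T_X(-\log S))$. Indeed, the tangent space of $M$ is $H^1(T_X)$, and $H^0(-K_X)\to H^0(N_{S/X})$ is surjective. Now use
$$0\to\Omega_X^2\simeq T_X(-S)\to T_X(-\log S)\to T_S\to0.$$
We have $h^2(\Omega^2_X)=\rho$ and $h^1(T_S)=20-\sum(r_i-1)$. So the image of $H^1(T_X(-\log S))$ in $H^1(T_S)$ has dimension at least $n=\dim\mathcal D$. Local Torelli for $S$ finishes the proof. ∎

Let $p$ be the generic rank of the period map on the fibers of $W\to M$. Then $0\le p\le n$.

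From now on $\ell$ is a line in a fiber of $W\to M$, chosen outside a set of measure zero. In particular it meets $W\setminus U$ only at smooth points of divisorial components, and transversally. We call these the *degenerate points* of $\ell$.

At a degenerate point take coordinates $(t,u)$ with $U=\{t\ne0\}$ and $\ell=\{u=0\}$. Put $\omega=\omega_s$ for a local generator $s$ of $\mathcal O_W(-1)$, and use the notation of Theorem 1.2. We also put
$$Y:=\operatorname{Im}\tau=-\tfrac1{4\pi}\log|t|^2 .$$

**Lemma 2.2.** *There is a rational number $0\le\alpha<1$ such that*
$$\omega=t^{-\alpha}\exp(\tau N)\,\omega_1,$$
*where $\omega_1$ is holomorphic in $(t^{1/j},u)$ and $\omega_0:=\omega_1(0,0)\ne0$. We have $g_s\omega_0=e^{-2\pi i\alpha}\omega_0$. Moreover $(\omega,\bar\omega)$ is comparable to $|t|^{-2\alpha}$, $|t|^{-2\alpha}Y$ or $|t|^{-2\alpha}Y^2$ in cases (I), (II) and (III) respectively.*

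*Proof.* First, $(\omega,\bar\omega)$ is bounded below by a positive constant. To see this, choose local coordinates at a smooth point of the 3-fold such that the degenerate member, and hence every nearby member, is finite over a fixed $(z_1,z_2)$-bidisc. The residue is $\pm dz_1\wedge dz_2/(\partial s/\partial z_3)$, and its denominator is bounded.

By Theorem 1.2 we can write $\omega=f\exp(\tau N)\omega_1$, where $\omega_1$ is a nonvanishing holomorphic lift and $f$ is invertible off $t=0$. The lower bound gives $1/f=O(Y)$. So $1/f$ extends holomorphically, and $f$ is a unit times $t^{-\alpha}$ with $\alpha\ge0$. We absorb the unit into $\omega_1$. This proves everything except $\alpha<1$.

Write the pencil as $s_0-ts_\infty$ with $s_\infty$ quasi-smooth. By Fubini's theorem, the integral of $(\omega,\bar\omega)$ over $|t|<\varepsilon$ is a constant times the integral of $|1/s_\infty|^2$ over $\{|s_0|<\varepsilon|s_\infty|\}$. In an orbifold chart with $s_\infty=z_1$, this region lies in $\{|s_0(0,z_2,z_3)|\le C|z_1|\}$. Since $\log|s_0(0,z_2,z_3)|$ is integrable, so is $|z_1|^{-2}$ on this set. Hence $|t|^{-2\alpha}$ is integrable, and $\alpha<1$. ∎

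Suppose $n\ge1$. The canonical bundle of $Q$ is the $n$-th power of the tautological bundle, equivariantly for $SO(T_{\mathbb C})$. So a holomorphic map $\omega$ to the cone over $Q$ determines an $n$-form $\varphi(\omega)$ on its source, with
$$\varphi(f\omega)=f^n\varphi(\omega),\qquad\varphi(g\omega)=\pm\varphi(\omega)\quad(g\in O(T)).$$
This form is nonzero on $n$ tangent vectors exactly when their images in the tangent space of $Q$ are independent. The forms $\varphi(\omega_s)$ define, up to sign, a section $\varphi$ of $\Omega^n_W(-n)$ over $U$.

**Lemma 2.3.** *At a degenerate point, let $e^{2\pi i\theta_1},\dots,e^{2\pi i\theta_n}$, with $0\le\theta_i<1$, be the eigenvalues of $g_s$ on the tangent space of $Q$ at $[\omega_0]$. Then the pole order $\epsilon\in\frac12\mathbb Z$ of $\varphi$ along $t=0$ satisfies*
$$\epsilon\le n\alpha+1-\sum\theta_i .$$
*If $g=1$, then $\epsilon\le0$.*

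*Proof.* Choose coordinates $w_i$ on $Q$ at $[\omega_0]$ which diagonalize $g_s$. Let $N_i$ be the components of the vector field on $Q$ defined by $N$. By invariance, $\varphi(\omega)$ is a unit times
$$t^{-n\alpha}\bigwedge_i(dw_i+N_i\,d\tau),$$
where $w_i$ and $N_i$ are evaluated at $[\omega_1]$. Both are holomorphic in $(t^{1/j},u)$, and monodromy multiplies them by $e^{2\pi i\theta_i}$. So the $i$-th factor is $t^{\theta_i}$ times a logarithmic 1-form. A product of logarithmic forms has at most a simple pole, which gives the inequality.

If $g=1$, then $\alpha=0$ and $\omega$ extends holomorphically. ∎

**Proposition 2.4.** *If $p\ge1$, then $\sum\epsilon\ge k+p-1$, where the sum runs over the degenerate points of $\ell$.*

*Proof.* We have
$$T_W|_\ell=\mathcal O(2)\oplus\mathcal O(1)^{h-2}\oplus\mathcal O^{\dim M}.$$
At a general point of $\ell$, the differential of the period map is surjective. It has rank $p$ on $\mathcal O(2)\oplus\mathcal O(1)^{h-2}$ and is nonzero on $\mathcal O(2)$. So $\varphi$ is nonzero on the determinant of some summand $\mathcal O(2)\oplus\mathcal O(1)^{p-1}\oplus\mathcal O^{n-p}$.

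Its square is then a nonzero meromorphic section of $\mathcal O_\ell(-2(n+p+1))$, with poles of order at most $2\epsilon$. Comparing degrees gives the assertion. ∎

## 3. A plurisubharmonic function on the period domain

In this section and the next, $n\ge1$. Fix a real number $y>0$ and put
$$c:=\frac{y^{-k/2}}{\sqrt d},\qquad\eta:=2e^{-2\pi y}.$$

For $x\in T_{\mathbb R}$ and $\omega\in\mathcal D^\bullet$, let
$$P(x)=\frac{2|(x,\omega)|^2}{(\omega,\bar\omega)}.$$
This is the square of the projection of $x$ to the positive plane of $\omega$. So $\|x\|^2:=2P(x)-x^2$ is a Euclidean norm, for which $T$ has covolume $\sqrt d$. Define
$$E(a)=\int_1^\infty e^{-av}\frac{dv}v,\qquad F(x)=E(2\pi P(x))\,e^{\pi x^2},$$
$$G(\omega)=\sum_{x\in T\setminus0}F(\sqrt y\,x)+c\sum_{x\in T^\vee\setminus0}F(x/\sqrt y).$$
Every term is positive, and $G$ is invariant under monodromy and under scaling of $\omega$. We recall that $E(a)+\log a$ is smooth at $a=0$ and that $e^aE(a)\le\log(1+1/a)$.

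**Proposition 3.0.** *The function $\Psi=-G-(1+c)\log(\omega,\bar\omega)$ is plurisubharmonic on $\mathcal D^\bullet$ and is finite almost everywhere.*

*Proof.* We have $F(x)\le\log(1+1/(2\pi P(x)))\,e^{-\pi\|x\|^2}$. On a compact set of $\omega$, the first factor has bounded integral, uniformly for $x$ outside a neighborhood of $0$. Hence the series converge in $L^1_{\rm loc}$.

Consider a holomorphic disc $\omega(t)$. After multiplying by a unit, we may assume that $(\omega,\bar\omega)=2$ and $(\omega',\bar\omega)=0$ at $t=0$. Then $\omega'=u_1+iu_2$, with $u_1,u_2$ in the negative definite complement of the plane of $\omega$. At $t=0$ we have
$$-\partial_t\partial_{\bar t}\log(\omega,\bar\omega)=\gamma:=\tfrac12(\|u_1\|^2+\|u_2\|^2).\tag{3.1}$$
Where $(x,\omega)\ne0$, we get $\partial_t\log P=(x,\omega')/(x,\omega)$ and $\partial_t\partial_{\bar t}\log P=\gamma$. Since $E'(a)=-e^{-a}/a$, it follows that
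$$\partial_t\partial_{\bar t}F(x)=\psi(x):=\sum_{i=1,2}\Big(2\pi(x,u_i)^2-\tfrac12\|u_i\|^2\Big)e^{-\pi\|x\|^2}.$$
Along $(x,\omega)=0$, the function $-F(x)$ is a positive multiple of $\log|(x,\omega)|^2$ plus a smooth function. So the singular part of $dd^c(-F(x))$ is a positive current.

Each summand of $\psi$ is a Hermite function of degree two. Hence $\hat\psi=-\psi$ for the Euclidean Fourier transform. The Euclidean dual of $T$ is the image of $T^\vee$ under the sign change on the negative part, and this sign change preserves $\psi$. Poisson summation therefore gives
$$\sum_{x\in T}\psi(\sqrt y\,x)+c\sum_{x\in T^\vee}\psi(x/\sqrt y)=0 .$$
As $\psi(0)=-\gamma$, the terms with $x\neq0$ add up to $(1+c)\gamma$, and the convergence is locally uniform.

By (3.1), the partial sums of $\Psi$ thus have Levi forms whose negative parts tend to zero locally uniformly. These partial sums decrease to $\Psi$, so $\Psi$ is plurisubharmonic. ∎

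By Proposition 2.1, we may choose $\ell$ so that $G$ is not identically $\infty$ on it. At a degenerate point put
$$\nu:=\liminf_{t\to0}\frac{G(\omega(t,0))}{-\log|t|^2}\ \ge0 .$$

**Corollary 3.1.** *Put $\lambda:=1-\sum\alpha$, where the sum runs over the degenerate points of $\ell$.*

1. *If $p=0$, then $\lambda=0$. This also holds when $n=0$.*
2. *If $p\ge1$, then $0<\lambda\le1$ and $\sum\nu\le(1+c)\lambda$.*

*Proof.* By (3.1), the functions $-\log(\omega_s,\bar\omega_s)$ are subharmonic on $\ell\cap U$. They are harmonic exactly when the period map is constant on $\ell$. By Lemma 2.2 they extend subharmonically over each degenerate point, with mass $\alpha$ there. They are the weights of a metric on $\mathcal O_\ell(1)$, so their total mass is one. This proves the assertions about $\lambda$.

In the same way the functions $\Psi(\omega_s)$ extend, because $G\ge0$, and their total mass is $1+c$. Their mass at a degenerate point is at least $\nu+(1+c)\alpha$. ∎

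## 4. A local inequality at a degenerate member

Fix a degenerate point of $\ell$. Its monodromy $g$ is stable by Proposition 2.1.

**Lemma 4.0.** *Let $T_1\subset T$ be the primitive sublattice corresponding to the eigenvalues of $g$ other than $1$. Suppose that $i\ge1$ and that $(g-1)^i$ kills the generalized eigenspace for $1$. Then $\det T_1$ divides $\det(g-1|T_1)^i$.*

*Proof.* The lattice $T_1$ is nondegenerate, and the orthogonal projection $T^\vee\to T_1^\vee$ is surjective. Hence
$$(g-1)^iT_1^\vee=(g-1)^iT^\vee\subset T\cap(T_1\otimes\mathbb Q)=T_1 .$$
Now compare the indices of these lattices in $T_1^\vee$. ∎

**Lemma 4.1.** *Suppose that $\alpha=0$ and $N\neq0$. Then $\nu\ge\eta/j$, where $j$ is the order of $g_s$.*

*Proof.* Passing to the variable $t^{1/j}$ multiplies $\nu$ by $j$. So we may assume $g=\exp N$.

We retain only terms of $G$ with $Nx=0$. For these, $(x,\omega)=(x,\omega_1)$ converges as $t\to0$. We estimate the resulting sums from below as Riemann sums, using
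$$\int_{\mathbb R^2}E(2\pi a|z|^2)\,dz=\frac1{2a},\qquad\int_{\mathbb R}E(2\pi az^2)\,dz=\sqrt{2/a}.$$
We also use the following consequence of Poisson summation. For a negative definite lattice $K$ of rank $b$, not necessarily integral,
$$\sum_{x\in K}e^{\pi x^2/y}\ge y^{b/2}\,|\det K|^{-1/2}.\tag{4.1}$$
All terms are positive, so by Fatou's lemma we may add the lower bounds over infinitely many cosets.

*Case (II).* Let $J=T\cap\operatorname{Im}N$, with basis $f_1,f_2$, and write $N=\mu f_1\wedge f_2$. The map $T^\vee\to\operatorname{Hom}(J,\mathbb Z)$ is surjective and $g$ is stable, so $\mu$ is a nonzero integer. We have
$$(\omega,\bar\omega)\sim4|\mu|Y\,\big|\operatorname{Im}\big((f_1,\omega_0)\overline{(f_2,\omega_0)}\big)\big| .$$
Thus $J$, with the quadratic form $P$, has bounded shape and covolume $\sim1/(2|\mu|Y)$. The vectors of $J$ therefore contribute at least $(1-o(1))Y/y$ to the first sum in $G$.

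Put $K=(T\cap J^\perp)/J$, $J'=T^\vee\cap J_{\mathbb Q}$ and $q=[J':J]$. Then $|\det K|=d/q^2$ and $(T^\vee\cap J^\perp)/J'=K^\vee$. The coset of $J'$ over $x\in K^\vee$ contributes at least $(1-o(1))\,cqYy\,e^{\pi x^2/y}$ to the second part of $G$. By (4.1), the total is asymptotically at least
$$cqYy\cdot y^{(k-4)/2}\frac{\sqrt d}q=\frac Yy .$$
Since $-\log|t|^2=4\pi Y$, we obtain $\nu\ge1/(2\pi y)$. This is at least $\eta$, because $e^a\ge2a$ for all real $a$.

*Case (III).* Write $N=f\wedge v$ with $f$ primitive in $T$. Put $L=(T\cap f^\perp)/\mathbb Zf$, and write $T^\vee\cap\mathbb Qf=\mathbb Z\,f/q$. Then $|\det L|=d/q^2$, and $T^\vee\cap f^\perp$ maps onto $L^\vee$.

Apply $g-1$ to a vector $x\in T^\vee$ with $(x,f)=1$. Stability shows that the class of $v$ lies in $L$. So $v^2\ge2$.

We have $(\omega,\bar\omega)\sim2Y^2v^2|(f,\omega_0)|^2$, and hence $P(f)\sim1/(Y^2v^2)$. The multiples of $f$ contribute asymptotically $Y\sqrt{v^2}\sqrt{2/y}\ge2Y/\sqrt y$ to the first sum.

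Put $K=L^\vee\cap v^\perp$. Its dual is the projection of $L$ to $v^\perp$, so $|\det K|\le v^2q^2/d$. The coset of $\mathbb Z\,f/q$ over $x\in K$ contributes at least $(1-o(1))\,cqY\sqrt{v^2}\sqrt{2y}\,e^{\pi x^2/y}$ to the second part of $G$. By (4.1), the total is asymptotically at least
$$cqY\sqrt{v^2}\sqrt{2y}\cdot y^{(k-3)/2}\frac{\sqrt d}{q\sqrt{v^2}}=\frac{\sqrt2\,Y}y .$$
Therefore $2\pi y\,\nu\ge\sqrt y+1/\sqrt2$. On the other hand,
$$2\pi y\,\eta\le\min(2/e,\,4\pi y)<\sqrt y+1/\sqrt2 .$$
So $\nu\ge\eta$. ∎

**Proposition 4.2.** *If $k\le5$, assume that $c+\eta<y^{-2}$. Then at every degenerate point*
$$\epsilon\le k\alpha+\nu/\eta .$$

*Proof.* If $\alpha\ge\frac12$, Lemma 2.3 gives $\epsilon\le n\alpha+1\le k\alpha$. So assume $\alpha<\frac12$, and put
$$\Sigma:=\sum\{\alpha+\beta\},$$
where $e^{2\pi i\beta}$ runs over all $k$ eigenvalues of $g$. The tangent space of $Q$ at $[\omega_0]$ is $\operatorname{Hom}(\mathbb C\omega_0,\omega_0^\perp/\mathbb C\omega_0)$. Hence $\Sigma=\sum\theta_i+2\alpha$, and Lemma 2.3 becomes
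$$\epsilon\le k\alpha+1-\Sigma.\tag{4.2}$$
We may therefore assume $\Sigma<1$.

**Case 1: $\alpha=0$.** Here $\Sigma$ is half the number of eigenvalues different from $1$. So either $g_s=1$ and $\Sigma=0$, or $g_s$ is a reflection and $\Sigma=\frac12$.

If $N\ne0$, Lemma 4.1 gives $\nu/\eta\ge1-\Sigma$. If $g=1$, Lemma 2.3 gives $\epsilon\le0$.

In the remaining case $g$ is a reflection, and $T_1=\mathbb Zx$ with $x\perp\omega_0$. By Lemma 4.0, $x^2=-2$. The function $(x,\omega)$ is bounded and changes sign under monodromy, so $P(x)=O(|t|)$. The two terms $\pm x$ of $G$ then give $\nu\ge e^{-2\pi y}=\eta/2$, as required.

**Case 2: $0<\alpha<\frac12$.** The contributions to $\Sigma$ are as follows.

- An eigenvalue $1$ contributes $\alpha$.
- An eigenvalue $-1$ contributes $\alpha+\frac12$.
- A pair $e^{\pm2\pi i\beta}$ with $0<\beta<\frac12$ contributes $2\alpha$ if $\beta\le\alpha$, and $1+2\alpha$ otherwise.

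Thus $k\alpha<1$, and every such pair has $\beta\le\alpha$.

Since $k\ge3$, no eigenvalue has order 3. An eigenvalue of order 5 or at least 7 has at least four Galois conjugates, and one of them has $\frac14<\beta<\frac12$. This contradicts $k\alpha<1$. So either $\alpha=\frac14$ and $k=3$, or $\alpha=\frac16$, $k\le5$ and all nonreal eigenvalues have order 6. In both cases $k\alpha\ge\frac12$, so $-1$ is not an eigenvalue.

By Lemma 4.0, $|\det T_1|\le2$ in the first case, and $T_1$ is unimodular in the second. An even lattice of rank two with an isometry of order 4 or 6 is definite, so its determinant is at least 3. It follows that $\alpha=\frac16$ and that $T_1$ is even unimodular of rank 4. Its signature is then $(2,2)$.

If $k=4$, then $d=1$ and $c=y^{-2}$, against the assumption. So $k=5$, $\Sigma=\frac56$ and $T=T_1\oplus\mathbb Zx$, where $x^2=-d$ and $gx=x$.

The function $(x,\omega)$ is single valued and is $O(|t|^{-1/6})$, so it is bounded. Hence $P(x)=O(|t|^{1/3})$. The multiples of $x/d\in T^\vee$ and (4.1) now give
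$$\nu\ge\frac c6\sum_{i\in\mathbb Z\setminus0}e^{-\pi i^2/(dy)}\ge\frac c6\big(\sqrt{dy}-1\big)=\frac{y^{-2}-c}6>\frac\eta6 .$$
Together with (4.2), this completes the proof. ∎

## 5. Proof of the main theorem

**Theorem 5.0.** *Let $X$ be as in the Main Theorem, and let $p$ be as in Section 2.*

1. *If $p=0$, then $d\le2^k$.*
2. *If $p\ge1$, then for every $y>0$,*
$$2(k+p-1)\,e^{-2\pi y}\le1+\frac{y^{-k/2}}{\sqrt d}.$$

*In both cases $d\le(2\pi/\log k)^k$.*

*Proof.* (1) By Corollary 3.1, $\sum\alpha=1$. By Lemma 2.2, some degenerate point therefore has $0<\alpha<1$. Its monodromy $g$ fixes the constant period point $[\omega]$ of $\ell$, and multiplies $\omega$ by $e^{-2\pi i\alpha}\ne1$.

If $n=0$, the eigenvalues of $g$ are $e^{\pm2\pi i\alpha}$. If $n\ge1$, Proposition 2.1 allows us to choose $\ell$ so that $[\omega]$ is fixed only by $\pm1\in O(T)$. Then $g=-1$. In either case $g-1$ is invertible over $\mathbb Q$, and stability gives $d\le|\det(g-1)|\le2^k$.

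(2) Suppose on the contrary that $1+c<(k+p-1)\eta$. If $k\le5$, then $p\le3$, and so
$$c+\eta<8\eta=16e^{-2\pi y}<y^{-2},$$
because $y^2e^{-2\pi y}\le(\pi e)^{-2}$. Thus Proposition 4.2 applies. Combining it with Proposition 2.4 and Corollary 3.1, we get
$$k+p-1\le\sum\epsilon\le k(1-\lambda)+\frac{1+c}\eta\,\lambda<k+p-1 .$$
The last inequality holds since $0<\lambda\le1$ and $p\ge1$. This is a contradiction.

It remains to deduce the final bound. In case (1) we have $2<2\pi/\log k$, because $k\le21$. In case (2) take $y=(\log k)/2\pi$. The left side of the inequality is then at least 2, so $d\le y^{-k}$. ∎

## 6. Baskets of prime $\mathbb Q$-Fano 3-folds

**Corollary 6.0.** *Let $X$ be a prime $\mathbb Q$-Fano 3-fold with $h^0(-K_X)\ge2$ and with a Du Val member in $|-K_X|$. Then*
$$(-K_X)^3\prod r_i\le\Big(\frac{2\pi}{\log k}\Big)^k,\qquad k=21-\sum(r_i-1).$$

*Proof.* Let $\mathcal X\to\Delta$ be the deformation of Theorem 1.1. It preserves the basket, $(-K)^3$ and $h^0(-K)$. We check that a very general fiber $X_t$ is prime.

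After a finite base change, any Weil divisor on $X_t$ extends to a Weil divisor $D$ on $\mathcal X$. Its restriction to $X$ is linearly equivalent to $aK_X$ for some $a\in\mathbb Z$. Since $X$ has isolated singularities and depth 3 at each of them, a Weil divisor on $\mathcal X$ with Cartier restriction to $X$ is Cartier near $X$ [KoMo, 12.1.8]. So $D-aK_{\mathcal X}$ is Cartier. It is trivial near $X$, because $H^1(\mathcal O_X)=0$.

Hence $X_t$ is prime and $d(X_t)=(-K_X)^3\prod r_i$. Now apply Theorem 5.0. ∎

**Corollary 6.1.** *For $X$ as in Corollary 6.0, the basket contains none of the collections in the following table.*

| indices | $(-K_X)^3\ge$ | $(-K_X)^3\prod r_i\ge$ | $k\le$ | upper bound |
|---|---|---|---|---|
| $3,3,3,3,3,3,3$ | $8/3$ | 5832 | 7 | 3659 |
| $4,4,4,4,4$ | $7/4$ | 1792 | 6 | 1790 |
| $7,7,7$ | $4/7$ | 196 | 3 | 187 |
| $2,3,4,5,7$ | $661/420$ | 1322 | 5 | 906 |
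| $3,3,5,5,5$ | $26/15$ | 1950 | 5 | 906 |

*Proof.* Theorem 1.0 gives $(-K_X)^3\ge-2+\sum(1-1/r_i)$, which yields the lower bounds. Except in the second row, the upper bounds are those of Corollary 6.0.

In the second row, $k\le5$ gives the bound 906. If $k=6$, apply Theorem 5.0 to $X_t$ with $y=0.265$. Then either $d\le64$, or
$$d\le y^{-6}(12e^{-2\pi y}-1)^{-2}<1790 .$$
In every row the lower bound exceeds the upper bound. ∎

**Remark 6.2.** Take one of these five collections as the whole basket, with all $b_i=1$ and $h^0(-K_X)=2$. Then $0<(-K_X)^3<-K_X\cdot c_2$ and $\sum(r_i-1)\le18$. So neither the inequalities of Kawamata–Miyaoka type nor the bound on the Picard number of a K3 surface excludes it.

**Remark 6.3.** Let $X$ be as in the Main Theorem with $\rho=1$, and let $-K_X$ be $q$ times a generator of $\operatorname{Cl}X$ modulo torsion. The Main Theorem then reads
$$q\cdot|(\operatorname{Cl}X)_{\rm tors}|\ \ge\ \Big((-K_X)^3\prod r_i\Big)^{1/2}\Big(\frac{\log k}{2\pi}\Big)^{k/2}.$$
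Thus numerical data which violate Theorem A can be realized by such an $X$ only if $-K_X$ is divisible modulo torsion or the smooth locus has a nontrivial abelian cover.
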